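\documentclass[11pt,reqno,twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\title[Isoperimetric inequalities for the Berezin transform]{Sharp isoperimetric inequalities for the eigenvalues of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
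The Berezin transform of an $N$-dimensional Hilbert space of holomorphic sections has eigenvalues $1=\ga_0\geq\ga_1\geq\cdots$, which depend on a Hermitian metric and a measure. We bound them from below in terms of dimensions of spaces of sections only. For the space of all sections of a line bundle on the Riemann sphere the result is $\ga_k\geq (N-k)/(N+k)$, and this is optimal whenever $k$ divides $N$. In particular the round metric maximizes the spectral gap at every level of quantization. On a surface of genus $g$ the inequality holds with $k+g$ in place of $k$ on the right hand side, and on projective space the Fubini-Study metric maximizes the gap at every level. The inequalities of Hersch, of Yang and Yau, and of Karpukhin, Nadirashvili, Penskoi and Polterovich for the Laplacian are limit cases.
\end{abstract}

\maketitle

\section{Introduction}
Quantizing a function on a K\"ahler manifold and taking the symbol of the resulting operator gives a Markov operator of finite rank, the Berezin transform, see Berezin \cite{Ber}. Its eigenvalues $1=\ga_0\geq\ga_1\geq\cdots\geq0$ measure how much of a function is lost in quantization. They also determine the rate of convergence of Donaldson's algorithm \cite{Don} for $\nu$-balanced metrics. Following a prediction of Donaldson, it was shown by Ioos, Kaminker, Polterovich and Shmoish \cite[Thm.~3.1]{IKPS} that for the $p$-th power of a positive line bundle
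\begin{equation} \label{limit}
1-\ga_k=\frac{\la_k}{4\pi p}+O(p^{-2}), \qquad p\to\infty,
\end{equation}
where $\la_k$ is the $k$-th eigenvalue of the Laplacian. See Ioos and Polterovich \cite{IP} for vector bundles.

The isoperimetric problem for the Laplacian asks for the supremum of $\la_k$ over all metrics. For spheres of area one Hersch \cite{Her} proved $\la_1\leq8\pi$. His inequality was extended to higher genus by Yang and Yau \cite{YY}, and to projective manifolds by Bourguignon, Li and Yau \cite{BLY}. After work of Korevaar \cite{Kor}, Nadirashvili \cite{Nad} and Petrides \cite{Pet}, the sharp inequality $\la_k\leq 8\pi k$ on the sphere was obtained for all $k$ by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}, from the theory of maximal metrics and harmonic maps.

This paper deals with the same problem for the Berezin transform: \emph{for a fixed level $p$, how large can $1-\ga_k$ be?} Formula \eqref{limit} gives no answer, because its remainder depends on the metric and on $k$. At a fixed level the spectrum is known for invariant metrics on compact Hermitian symmetric spaces, see Zhang \cite{Zha} and also \cite[\S4]{ARS}. For instance, the round sphere has $1-\ga_1=2/(p+2)$. As far as we know, it has been open whether this value is maximal for $p\geq 2$, and even whether $1-\ga_1\leq C/p$ holds with $C$ independent of the metric. We prove that on the sphere
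\begin{equation} \label{main}
1-\ga_k\leq\frac{2k}{p+1+k}
\end{equation}
for all $p$ and $k$, all Hermitian metrics on $\OO(p)$ and all measures without atoms. If $k$ divides $p+1$ the right hand side is the exact supremum. By \eqref{limit}, inequality \eqref{main} contains the inequality of \cite{KNPP}. We do not use maximal metrics. The method is to tensor the Hilbert space with a second space of holomorphic sections, and to use products of holomorphic and anti-holomorphic sections as test functions.

In section 2 we define the Berezin transform for an arbitrary metric and measure, and we recall balanced bases and the spectrum for the Fubini-Study metric.

In section 3 we split the tensor product according to the multiplication map, which gives a lower bound for each partial sum of the eigenvalues. It follows that the Fubini-Study metric maximizes the spectral gap on $\PP^n$ at every level, and we discuss the case of equality.

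In section 4 we prove the main result, theorem \ref{main thm}. This is a lower bound for each individual eigenvalue, valid on every compact complex manifold.

In section 5 we specialize to Riemann surfaces. We obtain \eqref{main} and its analogue in higher genus, and we show sharpness by concentrating the measure near $k$ points.

\section{The Berezin transform}
In this section we fix the notation and collect some known facts. Throughout, $X$ is a compact connected complex manifold of positive dimension. A non-zero finite positive Borel measure on $X$ is called \emph{admissible} if it vanishes on all proper analytic subsets. On a Riemann surface this means that it has no atoms. Hermitian forms are linear in the first variable, and the norm of an operator between finite dimensional Hilbert spaces is always the Hilbert-Schmidt norm.

\subsection{Toeplitz operators and symbols}
Let $L$ be a holomorphic line bundle on $X$, and let $H\subset H^0(X,L)$ be a subspace of dimension $N\geq1$. A \emph{weight} for $H$ consists of an admissible measure $\nu$ and a measurable Hermitian metric $(\cdot,\cdot)$ on $L$, defined $\nu$-almost everywhere, for which the elements of $H$ are square integrable. No condition on the curvature is imposed. A weight makes $H$ a Hilbert space, with $\inprod{s}{t}=\int (s,t)\,d\nu$. For an orthonormal basis $s_1,\ldots,s_N$ we put
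\[
K(x)=\sum_{i=1}^N|s_i(x)|^2, \qquad d\mu=K\,d\nu.
\]
The measure $\mu$ is admissible, it has the same null sets as $\nu$, and $\mu(X)=N$. If $x$ is not a common zero of $H$, let $P_x$ be the rank one orthogonal projection in $H$ with kernel $\{s \mid s(x)=0\}$. Then
\begin{equation} \label{Px}
\big(s(x),t(x)\big)=K(x)\inprod{P_xs}{t}, \qquad \int_X P_x\,d\mu(x)=1.
\end{equation}

The Toeplitz operator of $f\in L^2(\mu)$ and the symbol of $A\in\End(H)$ are
\[
T(f)=\int_X f(x)P_x\,d\mu(x), \qquad \si(A)(x)=\tr(AP_x).
\]
So $\inprod{T(f)s}{t}=\int f\cdot(s,t)\,d\nu$, and $\si$ is the adjoint of $T$. The \emph{Berezin transform} is the positive operator $B=\si T$ on $L^2(\mu)$,
\[
Bf(x)=\int_X \tr(P_xP_y)f(y)\,d\mu(y), \qquad \inprod{Bf}{f}=\|T(f)\|^2.
\]
This is the definition used in \cite{IKPS}. The kernel of $B$ is symmetric and non-negative, and its integral over either variable is $1$. By the Schur test $B$ is a contraction, so
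\begin{equation} \label{contr}
\|T(f)\|\leq\|f\|_{L^2(\mu)}, \qquad \|\si(A)\|_{L^2(\mu)}\leq\|A\|.
\end{equation}
We denote the eigenvalues of $B$, repeated according to multiplicity, by $1=\ga_0\geq\ga_1\geq\cdots\geq0$. At most $N^2$ of them are non-zero, and these are also the non-zero eigenvalues of $T\si$ on $\End(H)\cong H\otimes\overline H$. We fix a corresponding orthonormal basis $\phi_0,\phi_1,\ldots$ of $L^2(\mu)$ consisting of real eigenfunctions, with $\phi_0$ a positive constant. Observe that $B$ does not change if the metric is multiplied by a positive function and $\nu$ is divided by the same function.

\subsection{Balanced bases}
The next proposition is the extension by Bourguignon, Li and Yau \cite{BLY} of Hersch's centre of mass lemma, see also \cite[\S2.2]{Don}. We give the usual proof, in a form that covers all admissible measures.

\begin{prop} \label{bal}
Let $\mu$ be an admissible measure and let $V$ be a space of holomorphic sections of a line bundle, of dimension $m\geq1$. Then $V$ has a basis $v_1,\ldots,v_m$ such that
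\[
\int_X\frac{v_i\overline{v_j}}{\sum_l|v_l|^2}\,d\mu=\frac{\mu(X)}{m}\,\delta_{ij}.
\]
\end{prop}
The integrand is independent of the trivialization used to compute it. We call such a basis \emph{balanced} for $\mu$.

\begin{proof}
We may assume $\mu(X)=1$. Evaluating an arbitrary basis at $x$ and normalizing gives, for almost every $x$, a unit vector $u(x)\in\C^m$ determined up to a phase. For every unit vector $e$ the set where $\inprod{u}{e}=0$ is a null set. By compactness of the unit sphere there is a $\delta\in(0,1)$ such that $\mu\{|\inprod{u}{e}|\leq\delta\}\leq 1/(2m)$ for all unit vectors $e$.

Consider $F(G)=\int\log\inprod{Gu}{u}\,d\mu$ on the positive definite matrices of determinant $1$. Let $t\geq1$ be the largest eigenvalue of $G$, with unit eigenvector $e$. Then $\inprod{Gu}{u}\geq t|\inprod{u}{e}|^2$ and $\inprod{Gu}{u}\geq t^{1-m}$, so $F(G)\geq\frac12\log t+2\log\delta$. Hence $F$ attains its minimum at some $G$. Put $u'=G^{1/2}u/|G^{1/2}u|$. Differentiating along $G^{1/2}e^{\tau A}G^{1/2}$ at $\tau=0$ gives $\int\inprod{Au'}{u'}\,d\mu=0$ for every Hermitian $A$ of trace zero. So the basis obtained by applying $G^{1/2}$ is balanced.
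\end{proof}

\subsection{The Fubini-Study weight} \label{sec FS}
Let $X=\PP^n$ and $H=H^0(\PP^n,\OO(p))$, with the $SU(n+1)$-invariant metric and measure. The space $L^2(\PP^n)$ is a sum of inequivalent irreducible representations $V_l$, $l\geq0$. The zonal spherical function in $V_l$ is the Jacobi polynomial ${}_2F_1(-l,l+n;n;1-t)$, where $t=|\inprod{x}{y}|^2$ for unit vectors $x,y\in\C^{n+1}$. The kernel of $B$ is $t^p$, and $t$ has density $n(1-t)^{n-1}$ on $[0,1]$. By the beta integral and the Chu-Vandermonde sum, $B$ acts on $V_l$ as
\begin{equation} \label{FS}
{}_2F_1(-l,l+n;p+n+1;1)=\frac{p(p-1)\cdots(p-l+1)}{(p+n+1)(p+n+2)\cdots(p+n+l)},
\end{equation}
cf.~\cite{Zha}, \cite[\S4]{ARS}. These numbers decrease with $l$, and they vanish for $l>p$, in agreement with the decomposition $H\otimes\overline H\cong V_0\oplus\cdots\oplus V_p$. In particular $\ga_1=p/(p+n+1)$.

\section{Tensor products and sums of eigenvalues}
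In this section we estimate the partial sums of the eigenvalues, and we solve the isoperimetric problem for $\ga_1$ on projective space.

Here and in section 4, $M$ is a second holomorphic line bundle on $X$ and $W\subset H^0(X,M)$ is a non-zero subspace. We denote by $H'\subset H^0(X,L\otimes M)$ the image of the multiplication map on $H\otimes W$, and we put
\begin{equation} \label{kappa}
N'=\dim H', \qquad \ka=\frac{N}{N'}.
\end{equation}
The number $\ka$ does not depend on the weight.

\subsection{The multiplication map}
Let $v_1,\ldots,v_m$ be a basis of $W$ that is balanced for $\mu$, and use it to identify $W$ with the Hilbert space $\C^m$. As in \cite{BLY} our test functions are
\[
e_{ij}=\frac{v_i\overline{v_j}}{\sum_l|v_l|^2}.
\]
Let $E(x)$ be the rank one orthogonal projection in $\C^m$ given by $\inprod{E(x)c}{c}=\sum_{i,j} e_{ij}(x)c_i\overline{c_j}$. Then $\int E\,d\mu=N/m$. We define a positive operator on $H\otimes\C^m$ by
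\[
\Pi=\int_X P_x\otimes E(x)\,d\mu(x).
\]

\begin{prop} \label{rank}
The kernel of $\Pi$ is the kernel of the multiplication map, and
\begin{equation} \label{HS}
\sum_{i,j=1}^m\inprod{Be_{ij}}{e_{ij}}=\|\Pi\|^2\geq\ka N.
\end{equation}
Equality holds if and only if $\Pi/\ka$ is an orthogonal projection.
\end{prop}
\begin{proof}
For $\xi=\sum_i t_i\otimes v_i$ with $t_i\in H$, we find from \eqref{Px}
\[
\inprod{\Pi\xi}{\xi}=\sum_{i,j}\inprod{T(e_{ij})t_i}{t_j}=\int_X\frac{|\sum_it_iv_i|^2}{\sum_l|v_l|^2}\,d\nu.
\]
The first equality shows that the blocks of $\Pi$ are the operators $T(e_{ij})$, which gives the identity in \eqref{HS}. The second one determines the kernel, since $\nu$ is admissible. So $\Pi$ has exactly $N'$ non-zero eigenvalues. Their sum is $\tr\Pi=\mu(X)=N$, and the remaining statements follow from the Cauchy-Schwarz inequality.
\end{proof}

\begin{thm} \label{sum thm}
If $\dim W=m$, then for every weight
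\[
\frac{\ga_0+\ga_1+\cdots+\ga_{m-1}}{m}\geq\frac{N}{N'}.
\]
\end{thm}
\begin{proof}
Put
\[
c_l=\frac mN\sum_{i,j}|\inprod{e_{ij}}{\phi_l}|^2=\frac mN\iint\tr\big(E(x)E(y)\big)\phi_l(x)\phi_l(y)\,d\mu(x)\,d\mu(y).
\]
The kernel $\frac mN\tr(E(x)E(y))$ is symmetric and non-negative, and its integral over either variable is $1$. Therefore $0\leq c_l\leq1$. From $\sum_{i,j}|e_{ij}|^2=1$ and Parseval's identity we get $\sum_lc_l=m$. Now \eqref{HS} gives $m\ka\leq\sum_l c_l\ga_l\leq\ga_0+\cdots+\ga_{m-1}$.
\end{proof}

\subsection{The spectral gap on projective space}
We apply theorem \ref{sum thm} with $W$ the space of linear forms.

\begin{thm} \label{Pn thm}
Let $H=H^0(\PP^n,\OO(p))$, $p\geq1$. For every weight
\begin{equation} \label{Pn}
1-\ga_1\leq\frac{n+1}{p+n+1},
\end{equation}
and equality holds for the Fubini-Study weight. If equality holds and the support of $\nu$ has an interior point, then after a linear change of coordinates the inner product of $H$ is a multiple of the Fubini-Study inner product.
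\end{thm}
\begin{proof}
For $W=H^0(\PP^n,\OO(1))$ we have $m=n+1$ and
\[
\ka=\binom{p+n}{n}\Big/\binom{p+n+1}{n}=\frac{p+1}{p+n+1}=\frac{1+n\ga}{n+1}, \qquad \text{where }\ga=\frac{p}{p+n+1}.
\]
Theorem \ref{sum thm} gives $1+n\ga_1\geq1+n\ga$, which is \eqref{Pn}. By \eqref{FS} the Fubini-Study weight gives equality.

Suppose that $\ga_1=\ga$. The functions $f_{ij}=e_{ij}-\delta_{ij}/m$ are orthogonal to the constants, and $\sum_{i,j}|f_{ij}|^2=n/m$. Hence
\[
\ka N\leq\|\Pi\|^2=\frac Nm+\sum_{i,j}\inprod{Bf_{ij}}{f_{ij}}\leq\frac Nm+\frac{\ga nN}{m}=\ka N.
\]
It follows that $Q=\Pi/\ka$ is an orthogonal projection, and that $Bf_{ij}=\ga f_{ij}$ almost everywhere. Both sides of the last identity are real analytic on $\PP^n$, so by the assumption on the support it holds everywhere. Let $\hat k$ be a unit vector in the range of $P_x$, and let $c\in\ker E(x)$. Then
\begin{equation} \label{Qnorm}
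\|Q(\hat k\otimes c)\|^2=\frac1\ka\int\tr(P_xP_y)\inprod{E(y)c}{c}\,d\mu(y)=\frac{1-\ga}{m\ka}|c|^2=\frac{|c|^2}{p+1}.
\end{equation}

Let $z\mapsto y(z)$ be a holomorphic disc with $y(0)=x$. In a local trivialization put
\[
k(z)=\sum_i\overline{s_i(y(z))}\,s_i\in H, \qquad u(z)=\big(\overline{v_j(y(z))}\big)_{j=1}^m\in\C^m.
\]
These vectors are anti-holomorphic in $z$, and they span the ranges of $P_{y(z)}$ and $E(y(z))$. The inner product of $\sum t_j\otimes v_j$ with $k(z)\otimes u(z)$ is the value of $\sum t_jv_j$ at $y(z)$. By proposition \ref{rank}, $k(z)\otimes u(z)$ is therefore in the range of $Q$, and so is its derivative with respect to $\bar z$. At $z=0$ put $\hat k=k/|k|$, let $k'$ be the component of $\partial_{\bar z}k/|k|$ orthogonal to $\hat k$, and define $\hat u$ and $u'$ in the same way. Then
\[
\zeta=k'\otimes\hat u+\hat k\otimes u'
\]
is in the range of $Q$, and $|k'|^2=\partial_z\partial_{\bar z}\log|k|^2$, $|u'|^2=\partial_z\partial_{\bar z}\log|u|^2$. From \eqref{Qnorm} we obtain
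\[
|u'|^4=|\inprod{Q(\hat k\otimes u')}{\zeta}|^2\leq\frac{|u'|^2}{p+1}\big(|k'|^2+|u'|^2\big),
\]
so $|k'|^2\geq p|u'|^2$. Regard the sections as homogeneous polynomials. We have shown that
\[
\log\frac{\sum_i|s_i|^2}{\big(\sum_j|v_j|^2\big)^p}
\]
is a plurisubharmonic function on $\PP^n$, so it is constant. By polarization the reproducing kernel of $H$ is a multiple of $\big(\sum_jv_j(x)\overline{v_j(y)}\big)^p$, which is the Fubini-Study kernel in the coordinates $v_1,\ldots,v_{n+1}$.
\end{proof}

\begin{rem} \label{rem Don}
Theorem \ref{Pn thm} can be read as a statement about Donaldson's iteration \cite[\S2.2]{Don}. Let $\nu$ be admissible with mass $N$, and let $u(x)\in\C^N$ be the normalized vector of values of a basis of $H$ that is balanced for $\nu$. The iteration is the map $G\mapsto\int uu^*\inprod{G^{-1}u}{u}^{-1}d\nu$ on positive definite matrices. Its derivative at the fixed point $G=1$ is $A\mapsto\int\inprod{Au}{u}uu^*\,d\nu$. As observed in \cite[\S4]{IKPS}, this is the operator $T\si$, for the metric with $K=1$. So, modulo scalars, the linearized iteration contracts at the rate $\ga_1$. On $\PP^n$ this rate is at least $p/(p+n+1)$, and no admissible measure gives a better rate than the invariant one.
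\end{rem}

\section{Individual eigenvalues}
In this section we estimate $\ga_k$ for arbitrary $k$. We now need test functions that are orthogonal to $\phi_0,\ldots,\phi_{k-1}$, and the denominator of $e_{ij}$ makes these conditions hard to solve. We first replace this denominator by a single metric on $M$, which works for all pairs of sections at once. The orthogonality conditions then become Hermitian equations, and these are solved by a topological argument.

\subsection{A metric on the second line bundle}
We use the notation \eqref{kappa}. The metric is chosen such that $H$ and $H'$ have proportional densities.

\begin{prop} \label{metric}
There is a measurable Hermitian metric on $M$, defined almost everywhere, with the following properties. The elements of $W$ are bounded. The product metric on $L\otimes M$ and the measure $\nu$ form a weight for $H'$, and the density of this weight is $K'=K/\ka$.
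\end{prop}
\begin{proof}
By proposition \ref{bal}, $H'$ has a basis $t_1,\ldots,t_{N'}$ that is balanced for $\mu$. At almost every point $K>0$ and not all $t_i$ vanish. At such a point there is a unique metric on the fibre of $M$ for which $\sum_i|t_i|^2=K/\ka$ in the product metric. With this choice
\[
\int_X(t_i,t_j)\,d\nu=\frac1\ka\int_X\frac{t_i\overline{t_j}}{\sum_l|t_l|^2}\,d\mu=\delta_{ij}.
\]
So the basis is orthonormal, and $K'=K/\ka$. For $w\in W$ we apply \eqref{Px} in $H'$ to find $|w|^2K=\sum_i|s_iw|^2\leq K'\sum_i\|s_iw\|^2$, which shows that $w$ is bounded.
\end{proof}

From now on $M$ carries this metric. We write $P'_x$, $\si'$ and $\mu'=\mu/\ka$ for the objects of section 2 that belong to $H'$. Norms of functions are taken in $L^2(\mu)$.

\begin{prop} \label{pair}
Let $a,b\in W$, and define real functions $f_1,f_2,f_3$ by
\[
f_1=|a|^2-|b|^2, \qquad f_2+if_3=2(a,b).
\]
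Then
\[
\sum_{\alpha=1}^3\inprod{Bf_\alpha}{f_\alpha}\geq(2\ka-1)\sum_{\alpha=1}^3\|f_\alpha\|^2.
\]
\end{prop}
\begin{proof}
Put $r=|a|^2+|b|^2$. Since $M$ has rank one, $f_1^2+f_2^2+f_3^2=r^2$. For $w\in W$ let $S_w\colon H\to H'$ be multiplication by $w$. From $\inprod{S_vs}{S_wt}=\int(v,w)(s,t)\,d\nu$ we see that $S_w^*S_v=T\big((v,w)\big)$ for $v,w\in W$. The operators $T(f_\alpha)$ are self-adjoint, so $\|T(f_2)\|^2+\|T(f_3)\|^2=\|T(f_2+if_3)\|^2$. Together with the parallelogram law and the cyclicity of the trace this gives
\begin{equation} \label{cross}
\begin{split}
\|T(r)\|^2+\sum_{\alpha=1}^3\|T(f_\alpha)\|^2&=2\|S_a^*S_a\|^2+2\|S_b^*S_b\|^2+4\|S_b^*S_a\|^2\\
&=2\,\|S_aS_a^*+S_bS_b^*\|^2.
\end{split}
\end{equation}
The operator in the last line acts on $H'$, and we can compute its symbol. By \eqref{Px} and proposition \ref{metric},
\[
\si'(S_wS_w^*)(x)=\sum_{i=1}^N\inprod{P_x'S_ws_i}{S_ws_i}=\frac{|w(x)|^2K(x)}{K'(x)}=\ka|w(x)|^2.
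\]
The second inequality of \eqref{contr}, applied to $H'$, now yields
\[
\|S_aS_a^*+S_bS_b^*\|^2\geq\int_X(\ka r)^2\,d\mu'=\ka\|r\|^2.
\]
The first inequality of \eqref{contr}, applied to $H$, yields $\|T(r)\|\leq\|r\|$. Substituting both in \eqref{cross} we find $\sum_\alpha\|T(f_\alpha)\|^2\geq(2\ka-1)\|r\|^2$, as required.
\end{proof}

\subsection{Systems of Hermitian equations}
In this subsection we produce the pair $a,b$. The statement says that a joint rank two numerical range is non-empty. Results of this kind, with a dimension that is quadratic in the number of forms, are known from quantum error correction, see Knill, Laflamme and Viola \cite{KLV} and Li and Poon \cite{LP}. See Allen and Kornell \cite{AK} for a small number of forms. For a sharp inequality we need dimension $k+1$. The proof combines a Borsuk-Ulam argument with the equivariant weak Lefschetz theorem, a standard tool of real algebraic geometry, cf.~\cite[\S1]{BW}.

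\begin{prop} \label{forms}
Let $A_0,\ldots,A_{k-1}$ be Hermitian forms on a complex vector space $W$ of finite dimension at least $k+1$, and assume that $A_0$ is positive definite. Then there are non-zero $a,b\in W$ such that
\[
A_j(a,b)=0, \qquad A_j(a,a)=A_j(b,b), \qquad j=0,\ldots,k-1.
\]
\end{prop}
\begin{proof}
For $k=1$ any $A_0$-orthonormal pair will do, so let $k\geq2$. Homology and cohomology are taken with coefficients in $\Z/2$. Let $Y=\PP(W)\times\PP(\overline W)$, where $\overline W$ is the conjugate vector space. This is a projective manifold of complex dimension $D\geq2k$. Each $A_j(a,b)$ is a holomorphic section of the very ample bundle $\OO(1,1)$ on $Y$. Let $U_j$ be the set where it does not vanish, and let $Z=Y\setminus(U_0\cup\cdots\cup U_{k-1})$.

Every non-empty intersection of sets $U_j$ is a smooth affine variety of dimension $D$. By the theorem of Andreotti and Frankel \cite{AF}, such a variety has no homology in degrees above $D$. Induction on the number of sets, using the Mayer-Vietoris sequence, shows that $H_i(Y\setminus Z)=0$ for $i\geq D+k$. The pair $(Y,Z)$ is compact and real algebraic, hence triangulable, and Lefschetz duality \cite[Thm.~VI.8.3]{Bre} gives $H^i(Y,Z)\cong H_{2D-i}(Y\setminus Z)$. Since $D-k\geq k$, we conclude that
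\begin{equation} \label{vanish}
H^i(Y,Z)=0, \qquad i\leq k.
\end{equation}

The involution $([a],[b])\mapsto([b],[a])$ of $Y$ preserves $Z$, because the forms are Hermitian. For a space $S$ with an involution let $\widehat S=(S\times S^\infty)/(\Z/2)$ be the Borel construction. It is a fibre bundle over $\R\PP^\infty$ with fibre $S$. We denote the pull-back of the generator of $H^1(\R\PP^\infty)$ by $w_S\in H^1(\widehat S)$. The involution of $Y$ has fixed points, so $\widehat Y\to\R\PP^\infty$ has a section, and $w_Y^{k-1}\neq0$. By \eqref{vanish} and the Serre spectral sequence of the pair, $H^{k-1}(\widehat Y,\widehat Z)=0$. The restriction $H^{k-1}(\widehat Y)\to H^{k-1}(\widehat Z)$ is therefore injective, and $w_Z^{k-1}\neq0$.

Define $F\colon Z\to\R^{k-1}$ by
\[
F_j([a],[b])=\frac{A_j(a,a)}{A_0(a,a)}-\frac{A_j(b,b)}{A_0(b,b)}, \qquad j=1,\ldots,k-1.
\]
The involution changes the sign of $F$. If $F$ had no zero, then $F/|F|$ would be an equivariant map from $Z$ to the sphere $S^{k-2}$ with the antipodal involution. The Borel construction of this sphere is homotopy equivalent to $\R\PP^{k-2}$, so we would get $w_Z^{k-1}=0$. Hence $F$ has a zero $([a],[b])$, and we normalize it by $A_0(a,a)=A_0(b,b)=1$.
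\end{proof}

\subsection{The main inequality}
Propositions \ref{pair} and \ref{forms} together give the following theorem.

\begin{thm} \label{main thm}
Let $H$ and $W$ be non-zero spaces of holomorphic sections of two line bundles on a compact connected complex manifold of positive dimension, and let $H'$ be the span of the products of their elements. If $1\leq k<\dim W$, then for every weight the Berezin transform of $H$ satisfies
\[
\ga_k\geq 2\,\frac{\dim H}{\dim H'}-1.
\]
\end{thm}
\begin{proof}
Give $M$ the metric of proposition \ref{metric}, and define Hermitian forms on $W$ by
\[
A_j(a,b)=\int_X\phi_j\cdot(a,b)\,d\mu, \qquad j=0,\ldots,k-1.
\]
The form $A_0$ is positive definite. Take $a,b$ as in proposition \ref{forms}. Then the functions $f_1,f_2,f_3$ of proposition \ref{pair} are orthogonal to $\phi_0,\ldots,\phi_{k-1}$, so
\[
\ga_k\sum_{\alpha=1}^3\|f_\alpha\|^2\geq\sum_{\alpha=1}^3\inprod{Bf_\alpha}{f_\alpha}\geq(2\ka-1)\sum_{\alpha=1}^3\|f_\alpha\|^2.
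\]
Finally $\sum_\alpha\|f_\alpha\|^2=\int(|a|^2+|b|^2)^2\,d\mu>0$.
\end{proof}

\begin{rem}
For $H=H^0(\PP^n,\OO(p))$ take $W=H^0(\PP^n,\OO(q))$ with $q=\lfloor(n!\,k)^{1/n}\rfloor$. Then $\dim W\geq(q+1)^n/n!>k$ and $\ka=\prod_{j=1}^n\frac{p+j}{p+q+j}\geq1-\frac{nq}{p+1}$. So for every weight and all $k$ and $p$,
\[
1-\ga_k\leq\frac{2n\,(n!\,k)^{1/n}}{p+1}.
\]
By \eqref{limit} and Weyl's law the exponent $1/n$ cannot be lowered.
\end{rem}

\section{Riemann surfaces}
In this section $X$ is a compact Riemann surface of genus $g$. We construct weights whose spectrum approaches that of a disjoint union of round spheres, and we compare the outcome with theorem \ref{main thm}.

\subsection{Concentration of the measure}
We start with a continuity property of the spectrum. Let $\Omega$ be a measure space, and let $v\in L^2(\Omega;\C^N)$ be such that $G=\int vv^*$ is invertible. Put $\tilde v=G^{-1/2}v$, and define a quadratic form on the $N\times N$ matrices by
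\[
\Phi_v(A)=\int_\Omega\frac{|\inprod{A\tilde v}{\tilde v}|^2}{|\tilde v|^2},
\]
where the integrand is $0$ if $\tilde v=0$. As a function of $\tilde v$ the integrand is homogeneous of degree two and smooth away from the origin. Its values at $\xi$ and $\eta$ therefore differ by at most $C_A|\xi-\eta|(|\xi|+|\eta|)$. It follows that $\Phi_v$, and hence each of its eigenvalues, depends continuously on $v\in L^2(\Omega;\C^N)$.

Now let $\Omega=(X,\nu)$, and let $v$ be the vector of values of any basis of $H$ in a measurable unit frame of $L$. Then $\tilde v$ corresponds to an orthonormal basis, and $\Phi_v(A)=\|\si(A^t)\|^2$ by \eqref{Px}. So the non-zero eigenvalues of $\Phi_v$ are those of $B$.

\begin{prop} \label{bubbles}
Fix a smooth metric on $L$, and let $N=N_1+\cdots+N_k$ with positive integers $N_i$. There is a sequence of smooth positive area forms $\nu$ on $X$ along which
\[
\ga_k\longrightarrow\max_{1\leq i\leq k}\frac{N_i-1}{N_i+1}.
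\]
\end{prop}
\begin{proof}
Choose a point $x_1$ at which the Wronskian of $H$ does not vanish. The sections in $H$ that vanish to order at least $N_1$ at $x_1$ form a subspace of dimension $N-N_1$. Repeat this with the subspace and a new point $x_2$, and so on. We obtain distinct points $x_1,\ldots,x_k$ such that no non-zero element of $H$ vanishes to order at least $N_i$ at $x_i$ for every $i$. At each $x_i$ choose a centred coordinate $z$ and a holomorphic frame of $L$, and write $s^{(i)}(z)$ for the local expression of a section $s$. Counting dimensions, we see that $H$ has a basis $s_{ij}$, $1\leq i\leq k$, $0\leq j<N_i$, with
\[
s_{ij}^{(l)}(z)=\delta_{il}\,z^j+O(z^{N_l}), \qquad l=1,\ldots,k.
\]

For $R>0$ and small $\eps>0$, let $\nu_{\eps,R}$ be the measure on the $k$ disjoint discs $|z|\leq\eps R$ for which
\[
\int_X f\,|s|^2\,d\nu_{\eps,R}=\sum_{l=1}^k\int_{|z|\leq R}f^{(l)}(\eps z)\,\frac{|\eps^{-N_l}s^{(l)}(\eps z)|^2}{(1+|z|^2)^{N_l+1}}\,d^2z
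\]
for all continuous functions $f$ and sections $s$. It has a bounded density, so it is admissible. We use the basis $\eps^{N_i-j}s_{ij}$ of $H$. Then the non-zero eigenvalues of $B$ are those of $\Phi_v$, where $\Omega$ is the disjoint union of $k$ copies of $\C$ with Lebesgue measure, and on the $l$-th copy
\[
v_{ij}(z)=\mathbf 1_{\{|z|\leq R\}}\,\frac{\eps^{N_i-j-N_l}s_{ij}^{(l)}(\eps z)}{(1+|z|^2)^{(N_l+1)/2}}=\mathbf 1_{\{|z|\leq R\}}\,\frac{\delta_{il}z^j+O(\eps^{N_i-j})}{(1+|z|^2)^{(N_l+1)/2}}.
\]
Since $j<N_i$, letting first $\eps\to0$ and then $R\to\infty$ gives the $L^2$-limit
\[
v^\infty_{ij}(z)=\delta_{il}\,z^j(1+|z|^2)^{-(N_l+1)/2}.
\]

On the $l$-th copy of $\C$ the function $v^\infty$ takes its values in the $l$-th summand of $\C^N=\bigoplus_l\C^{N_l}$. So $\Phi_{v^\infty}(A)$ is a sum of $k$ quadratic forms, one for each diagonal block of $A$. The $l$-th of these is the form of the Fubini-Study weight for $H^0(\PP^1,\OO(N_l-1))$. By \eqref{FS} the corresponding Berezin transform has $1$ as a simple eigenvalue, and its next eigenvalue is $(N_l-1)/(N_l+1)$. Hence, in the limit, $\ga_0=\cdots=\ga_{k-1}=1$ and $\ga_k$ has the stated value.

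It remains to replace $\nu_{\eps,R}$ by a smooth positive area form. For this we approximate its density in $L^1$ by smooth positive functions. The square roots of the densities then converge in $L^2$, and we use the continuity of $\Phi_v$ once more.
\end{proof}

\subsection{The isoperimetric problem}
Let $H=H^0(X,L)$ be the space of all holomorphic sections, and put
\[
\Ga_k(L)=\sup\,(1-\ga_k),
\]
where the supremum is taken over all weights. Let $d_k$ be the smallest degree of a line bundle on $X$ with at least $k+1$ linearly independent sections. Thus $d_1$ is the gonality of $X$, and $d_k\leq k+g$ by the Riemann-Roch theorem.

\begin{thm} \label{curve thm}
Let $L$ be a line bundle on a compact Riemann surface of genus $g$, and let $N=\dim H^0(X,L)$. For $1\leq k\leq N$,
\begin{equation} \label{curve}
\frac{2}{\lceil N/k\rceil+1}\leq\Ga_k(L)\leq\frac{2d_k}{N+d_k}\leq\frac{2(k+g)}{N+k+g}.
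\end{equation}
In particular, on the Riemann sphere \eqref{main} holds for all $p\geq0$, $k\geq1$ and every weight, and
\[
\Ga_k\big(\OO(p)\big)=\frac{2k}{p+1+k} \qquad \text{if $k$ divides $p+1$.}
\]
For $k=1$ the supremum is attained by the round metric.
\end{thm}
\begin{proof}
Let $M$ have degree $d_k$ and at least $k+1$ independent sections, and take $W=H^0(X,M)$. Then $M=\OO(\Delta)$ for an effective divisor $\Delta$, and the exact sequence $0\to L\to L\otimes M\to(L\otimes M)|_\Delta\to0$ shows that $N'\leq N+d_k$. Theorem \ref{main thm} gives $\ga_k\geq(N-d_k)/(N+d_k)$ for every $k\geq1$, which is the upper bound. The lower bound follows from proposition \ref{bubbles}, with each $N_i$ equal to $\lfloor N/k\rfloor$ or $\lceil N/k\rceil$. On the sphere $N=p+1$ and $d_k=k$, so the two bounds agree if $k$ divides $N$. The last statement is contained in theorem \ref{Pn thm}.
\end{proof}

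\begin{rem}
(i) In Berezin-Toeplitz quantization one only uses metrics of positive curvature, with $\nu$ equal to the curvature form. If $\deg L>0$, this restriction does not affect theorem \ref{curve thm}. Indeed, fix a smooth metric $h$ on $L$ with curvature form $\omega>0$, and let $\nu$ be a smooth positive area form. By the theorem of Aubin \cite{Aub} and Yau \cite{Yau} the equation $\omega+\frac{i}{2\pi}\partial\bar\partial\psi=e^\psi\nu$ has a smooth solution. The metric $e^{-\psi}h$ with its own curvature form has the same Berezin transform as the weight $(h,\nu)$. So all spectra in proposition \ref{bubbles} come from K\"ahler metrics.

(ii) Every smooth conformal metric of area one on $X$ is the curvature of a Hermitian line bundle of degree one. Apply \eqref{curve} to the $p$-th power of this bundle, and let $p\to\infty$ using \eqref{limit}. For $k=1$ we recover the inequality $\la_1\leq8\pi d_1$ of Hersch \cite{Her} and of Yang and Yau \cite{YY}. For $g=0$ we recover the inequality $\la_k\leq8\pi k$ of \cite{KNPP}. In the same way \eqref{Pn} gives the inequality of Bourguignon, Li and Yau \cite{BLY} for $\PP^n$.

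(iii) By remark \ref{rem Don}, the rate of the linearized Donaldson iteration on a Riemann surface is at least $(N-d_1)/(N+d_1)$, whatever the admissible measure is.

(iv) On any fixed surface \eqref{curve} implies that $\Ga_k(L)\sim2k/N$ as $k\to\infty$ and $k/N\to0$, so the constant $2$ is optimal in every genus. We have not determined the exact value of $\Ga_k(L)$ for $k<N$ in positive genus, nor on the sphere if $k$ does not divide $p+1$. In the latter case it lies between $2k/(p+2k)$ and $2k/(p+1+k)$.
\end{rem}

\end{document}
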